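\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{exacont}{Example \ref{ex:roman} (continued)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\codim}{codim}

\title{Non-uniform projections of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general linear projection of an $n$-dimensional projective variety onto $\PP^n$ has full symmetric monodromy. The non-uniform locus consists of the centers for which this fails. We show that, up to codimension $n$, the only cause of failure is a linear system with reducible fibers, and we determine the groups that occur. This disproves a finiteness conjecture of Cifani, Cuzzucoli and Moschetti and characterizes its counterexamples. For a smooth variety, the non-uniform locus has codimension at least $n+1$ unless the variety is a Veronese surface.
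\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be an irreducible complex variety of dimension $n$, degree $d$ and codimension $c$. A \emph{center} is a $(c-1)$-plane $L$ disjoint from $X$. Projection from $L$ is a finite map
\[
\pi_L\colon X\longrightarrow \PP^n
\]
of degree $d$. Its monodromy group $M(L)\subseteq S_d$ is also the Galois group of the equations of a generic fiber \cite{Har79}. By the uniform position principle \cite{Har80}, we have $M(L)=S_d$ for general $L$. This article is about the \emph{non-uniform locus}
\[
\W(X)=\{L \text{ a center} \mid M(L)\neq S_d\}.
\]
Its codimension in the Grassmannian tells us how many conditions can be imposed on a projection before the symmetric group may be lost.

Pirola and Schlesinger \cite{PS} proved that this codimension is at least two for every curve. In particular, a plane curve has finitely many non-uniform points. Finiteness was extended to smooth surfaces in $\PP^3$ in \cite{CMS}, and to smooth hypersurfaces by Cifani, Cuzzucoli and Moschetti \cite{CCM}. For a hypersurface that is not a cone, the latter authors showed that $M(P)$ is imprimitive for all but finitely many $P\in\W(X)$. They conjectured that $\W(X)$ is finite for every such hypersurface \cite[Conjecture~1.7]{CCM}, and their result proves this in prime degree. Cifani and Moschetti \cite[Conjecture~1.2]{CM} extended the conjecture to points on $X$ and narrowed down the possible counterexamples. It turns out that the conjecture fails for a classical surface.

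\begin{exa}\label{ex:roman}
Let $\ell_1,\ldots,\ell_4$ be general linear forms on $\PP^2$. Steiner's Roman surface is the quartic $X\subset\PP^3$ parametrized birationally by
\[
(y_1:y_2:y_3:y_4)=(\ell_1^2:\ell_2^2:\ell_3^2:\ell_4^2).
\]
Every curve through a general point of $X$ has even degree, so $X$ is not a cone. The plane $y_2=s^2y_1$ cuts $X$ in two conics, the images of the lines $\ell_2=\pm s\ell_1$. Take any point $P\notin X$ on the line $\Lambda=\{y_1=y_2=0\}$. A general line through $P$ lies in one of these planes, so its four points on $X$ come in two pairs. Hence $M(P)\neq S_4$, and $\W(X)$ is infinite.
\end{exa}

We call a linear space $\Lambda$ a \emph{splitting space} if it properly contains a center and the projection of $X$ from $\Lambda$ has reducible general fiber. That fiber then has $m\geq 2$ components of degree $b=d/m$, which are permuted by a monodromy group $G_\Lambda\subseteq S_m$. Details are given in Section~\ref{sec:def}. Our results are collected in the next statement, in which $\wr$ denotes the wreath product.

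\begin{thm}[\ref{lem:upper}, \ref{cor:linear}, \ref{ex:composite}, \ref{thm:general}, \ref{thm:smooth}]\label{thm:main}
Let $X\subset\PP^r$ be irreducible of dimension $n$.
\begin{enumerate}
\item Outside a closed set of codimension at least $n+1$, every $L\in\W(X)$ lies in a splitting space $\Lambda$ such that $M(L)=S_b\wr G_\Lambda$. If $X$ is not a cone, then every center in a splitting space is non-uniform.
\item If $X$ is a hypersurface, then $\overline{\W(X)}$ is a finite union of linear spaces. If moreover $X$ is not a cone, then $\W(X)$ is finite if and only if $X$ has no splitting space. For all $n\geq2$ and all composite $d$, there are such hypersurfaces with $\dim\W(X)=n-1$.
\item If $X$ is smooth, then $\W(X)$ has codimension at least $n+1$, unless $X$ is a Veronese surface in $\PP^4$ or $\PP^5$. For these the codimension is two.
\end{enumerate}
\end{thm}

The number $n+1$ is optimal: a Fermat hypersurface of degree $d\geq 3$ has cyclic monodromy at each coordinate point. We only treat centers disjoint from $X$, and we do not classify the components of codimension $n+1$ or more.

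The necessary condition for an infinite locus in (ii) should be compared with \cite[Theorem~1.5]{CM}, and we do not claim it as new. Our contributions are the counterexamples, the linearity of the components, the exact monodromy groups, and parts (i) and (iii). Part (iii) also corrects a statement in the literature.

\begin{exacont}
It is stated in \cite{CCM} that $\W(X)$ is finite whenever the hypersurface $X$ is a general projection of a smooth variety. A general web of conics is spanned by the four double lines that it contains. So the general projection of the Veronese surface to $\PP^3$ is the Roman surface, and the statement needs an exception. Corollary~\ref{cor:genproj} shows that there is no other. By Theorem~\ref{thm:curve}, the group at a general point of $\Lambda$ is $S_2\wr S_2$, of order eight.
\end{exacont}

The article is organized as follows. Section~\ref{sec:def} defines splitting spaces and bounds the monodromy group from above. Section~\ref{sec:tangent} studies the ramification of projections from a moving point, which supplies transpositions. In Section~\ref{sec:hyp} we compute the monodromy group along an arbitrary curve of centers for a hypersurface. Section~\ref{sec:codim} passes to higher codimension, and Section~\ref{sec:smooth} treats smooth varieties.

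\medskip

\textbf{Notation.} We work over $\CC$. The variety $X$ is irreducible and spans $\PP^r$, with $n\geq1$ and $d\geq 2$. We write $T_xX$ for its embedded tangent space at a smooth point, and $V$ for the space of linear forms on $\PP^r$. A linear space is identified with the subspace of $V$ that vanishes on it. Centers $L$ thus correspond to $(n+1)$-dimensional subspaces $U\subset V$ with no base point on $X$. They form an open subset $\GG$ of a Grassmannian, and $\dim\GG=(n+1)c$. The line through two points $x,P$ is denoted by $xP$.

\section{Definition of splitting spaces}\label{sec:def}

This section attaches a permutation group to each linear space that contains a center. It also records that $\W(X)$ is constructible.

Let $L$ be a center and let $\Lambda\supsetneq L$ be a linear space. They correspond to subspaces $U_0\subsetneq U$ of $V$. Throughout the article we put
\[
k+1=\dim U_0,\qquad \lambda=\dim\Lambda-\dim L=n-k\geq 1 .
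\]
The projection $\pi_\Lambda\colon X\setminus\Lambda\to\PP^k$ is the composition of $\pi_L$ with a linear projection $\rho\colon\PP^n\dashrightarrow\PP^k$. A \emph{section through $\Lambda$} is an intersection $X\cap\Pi$, where $\Pi\supset\Lambda$ is a linear space of dimension $\dim\Lambda+1$. Because $\pi_L$ is finite, $X\cap\Lambda$ has pure dimension $\lambda-1$ and every section has pure dimension $\lambda$. The sections are therefore the closures of the fibers of $\pi_\Lambda$.

Let $Y_\Lambda$ be the normalization of $\PP^k$ in the algebraic closure of $\CC(\PP^k)$ inside $\CC(X)$. We write $m$ for the degree of the finite map $Y_\Lambda\to\PP^k$, and $G_\Lambda\subseteq S_m$ for its monodromy group. The general fiber of $X\dashrightarrow Y_\Lambda$ is irreducible. Hence a general section through $\Lambda$ has $m$ components, each of degree $b=d/m$. If $\Lambda=\PP^r$, we agree that $\Pi=\PP^r$ and $m=1$.

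\begin{dfn}
The linear space $\Lambda$ is a \emph{splitting space} of $X$ if $m\geq2$.
\end{dfn}

A splitting space has $k\geq1$, that is, codimension at least two. A general fiber of $\pi_L$ lies in a general section through $\Lambda$. The components of that section divide the fiber into $m$ \emph{blocks} of $b$ points. The group $S_b\wr G_\Lambda$ consists of the permutations of the fiber that permute the blocks by an element of $G_\Lambda$. It equals $S_d$ if $m=1$, and it is imprimitive if $b,m\geq2$.

\begin{lemma}\label{lem:upper}
For every center $L\subsetneq\Lambda$, the group $M(L)$ is contained in $S_b\wr G_\Lambda$ and surjects onto $G_\Lambda$. If $b=1$, then $X$ is a cone. In particular, if $X$ is not a cone, then all centers in a splitting space are non-uniform.
\end{lemma}

\begin{proof}
The map $\pi_L$ factors rationally through the pullback of $Y_\Lambda\to\PP^k$ along $\rho$, and the blocks are the fibers of the first factor. The pullback still has group $G_\Lambda$, since $\CC(\PP^n)$ is purely transcendental over $\CC(\PP^k)$.

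If $b=1$, then each component of a general section is a $\lambda$-plane. It meets $\Lambda$ in a $(\lambda-1)$-plane, which must be one of the finitely many components of $X\cap\Lambda$. So $X$ is swept out by linear spaces through a fixed point.
\end{proof}

\begin{lemma}\label{lem:constructible}
The function $L\mapsto|M(L)|$ on $\GG$ is constructible.
\end{lemma}

\begin{proof}
Consider the variety of tuples $(L,x_1,\ldots,x_d)$, where the $x_i$ are distinct points in one fiber of $\pi_L$. Its fiber over $L$ has $d!/|M(L)|$ irreducible components. The number of components of the fibers of a morphism is constructible \cite[9.7.9]{EGA}.
\end{proof}

\section{Tangent lines that meet a curve}\label{sec:tangent}

In this section and the next, $X=\{f=0\}\subset\PP^{n+1}$ is a hypersurface, so centers are points outside $X$. A line is a \emph{simple tangent at $x$} if $x$ is a smooth point of $X$, the line meets $X$ with multiplicity two at $x$, and it meets $X$ in $d-2$ further distinct points.

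\begin{prop}\label{prop:simple}
Suppose that $X$ is not a cone. Let $\Gamma\not\subset X$ be an irreducible curve, and let $\Gamma^\circ\subset\Gamma\setminus X$ be a dense open set of smooth points of $\Gamma$. For general $x\in X$, the intersection $T_xX\cap\Gamma$ is a finite subset of $\Gamma^\circ$, and for each of its points $P$ the line $xP$ is a simple tangent at $x$.
\end{prop}

This is a variant of the classical count of focal points on a family of lines, which is used in \cite{CCM} to produce transpositions. We give a direct proof. It uses the following observation, which will be needed again in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:cone}
If the general tangent hyperplane of an irreducible hypersurface passes through a fixed point $P$, then the hypersurface is a cone with vertex $P$.
\end{lemma}

\begin{proof}
Let $g$ be the equation and let $p$ be a vector representing $P$. The derivative $\partial_pg$ is divisible by $g$ and has smaller degree, so it is zero.
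\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
By Lemma~\ref{lem:cone}, a general tangent hyperplane avoids any given finite set. This gives the first assertion. Let
\[
R=\{(x,P)\in X_{\mathrm{reg}}\times\Gamma^\circ\mid \partial_pf(x)=0\},
\]
and let $R_0$ be a component of $R$ that dominates $X$. It has dimension $n$, and it dominates $\Gamma$ by Lemma~\ref{lem:cone}. It is enough to show that $xP$ is a simple tangent for general $(x,P)\in R_0$.

Near such a point choose coordinates $u_1,\ldots,u_n$ on $R_0$, where $u_n$ is a coordinate on $\Gamma$. Represent the two points by holomorphic vectors $x(u)$ and $p(u_n)$ in $\CC^{n+2}$, and let $h(u)$ be the differential of $f$ at $x(u)$. Writing $\partial_i=\partial/\partial u_i$, we have
\begin{equation}\label{eq:h}
h(x)=h(p)=h(\partial_1x)=\cdots=h(\partial_nx)=0.
\end{equation}
We claim that
\begin{equation}\label{eq:transverse}
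h(\partial_np)\neq0
\end{equation}
at a general point of $R_0$. Otherwise the differential of $(u,s,t)\mapsto sx+tp$ takes values in $\ker h$. The lines $xP$ then sweep out an irreducible variety of dimension at most $n$. This variety contains $X$, so it equals $X$, which contradicts $P\notin X$.

By \eqref{eq:transverse}, the scheme $R$ is smooth at a general point of $R_0$. By generic smoothness, its fiber over $P$ is reduced near $x$. This fiber is the ramification divisor of $\pi_P$. At a general point of a ramification divisor, a finite map has the local form $(z_1^e,z_2,\ldots,z_n)$, and the divisor has multiplicity $e-1$. Hence $e=2$, and the line meets $X$ with multiplicity two at $x$. The local form also shows that $\pi_P$ restricts to an immersion of the divisor. Therefore
\begin{equation}\label{eq:basis}
x,\ p,\ \partial_1x,\ \ldots,\ \partial_{n-1}x\quad\text{is a basis of }\ker h.
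\end{equation}

Suppose that the general line $xP$ has a second multiple intersection with $X$. Locally it has the form $x'=x+\tau p$, where $\tau(u)$ is holomorphic and nonzero. There is a nonzero covector $h'$ that vanishes on $x'$, on $p$ and on all $\partial_ix'$. Indeed, if $x'$ is a smooth point of $X$, we take the differential of $f$ at $x'$. If $x'$ moves in the singular locus, which has dimension at most $n-1$, then these vectors span a space of dimension at most $n+1$.

For $i<n$ we have $\partial_ix'=\partial_ix+(\partial_i\tau)p$. So $h'$ vanishes on the basis \eqref{eq:basis}, and it is a multiple of $h$. With \eqref{eq:h} we obtain $0=h(\partial_nx')=\tau\,h(\partial_np)$, contrary to \eqref{eq:transverse}.
\end{proof}

\section{Monodromy along a curve of centers}\label{sec:hyp}

We now prove that the upper bound of Lemma~\ref{lem:upper} is attained as soon as the center moves. The monodromy group along a curve thus depends only on the linear span of the curve.

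\begin{thm}\label{thm:curve}
Let $X\subset\PP^{n+1}$ be an irreducible hypersurface, and let $\Gamma\not\subset X$ be an irreducible projective curve with linear span $\Lambda$. Then $M(P)=S_b\wr G_\Lambda$ for all but finitely many $P\in\Gamma$.
\end{thm}

\begin{cor}\label{cor:linear}
Every component of $\overline{\W(X)}$ of positive dimension is a splitting space. If $X$ is not a cone, these components are exactly the maximal splitting spaces.
\end{cor}

\begin{proof}
Let $Z$ be such a component and let $\Lambda$ be its span. By Lemma~\ref{lem:constructible}, a dense open subset of $Z$ lies in $\W(X)$. Choose an irreducible curve in $Z$ that meets this subset and spans $\Lambda$. Theorem~\ref{thm:curve} gives $S_b\wr G_\Lambda\neq S_d$, so $\Lambda$ is a splitting space. Lemma~\ref{lem:upper} gives $\Lambda\setminus X\subseteq\W(X)$, and hence $Z=\Lambda$. The second assertion now follows from the last part of Lemma~\ref{lem:upper}.
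\end{proof}

If $X$ is not a cone, a splitting space forces $d=bm$ with $b,m\geq2$. Every such factorization occurs.

\begin{exa}\label{ex:composite}
Let $n,b,m\geq2$ and $d=bm$. Consider
\[
X=\{(x_1^b+\cdots+x_n^b)^m=y_0^d+y_1^d\}\subset\PP^{n+1},\qquad\Lambda=\{y_0=y_1=0\}.
\]
The singular locus is $X\cap\Lambda$, of dimension $n-2$, so $X$ is irreducible and normal. The partial derivatives of its equation are linearly independent, so $X$ is not a cone. A general hyperplane $y_1=sy_0$ cuts $X$ in the $m$ Fermat hypersurfaces $x_1^b+\cdots+x_n^b=wy_0^b$, where $w^m=1+s^d$. Hence $\Lambda$ is a splitting space, and its general point has group $S_b\wr\ZZ/m\ZZ$. We get $\dim\W(X)=n-1$, the largest value that Corollary~\ref{cor:linear} allows.
\end{exa}

For the proof of Theorem~\ref{thm:curve} we recall that a morphism of complex varieties is a topological fiber bundle over a dense Zariski open subset of its target \cite[Corollaire~5.1]{Ver}. For a fiber bundle $S\to T$ with connected fiber $S_t$, the sequence
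\begin{equation}\label{eq:exact}
\pi_1(S_t)\longrightarrow\pi_1(S)\longrightarrow\pi_1(T)\longrightarrow1
\end{equation}
is exact. We will apply this to both projections of an open subset of $\PP^{n+1}\times\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
We first reduce to the case where $X$ is not a cone. Otherwise, project from the vertex of $X$ onto a hypersurface $X'$ that is not a cone. This does not change the groups $M(P)$. If $\Gamma$ maps to a curve, then the sections through $\Lambda$ are the preimages of the sections of $X'$ through the image of $\Lambda$. So $b$ and $G_\Lambda$ do not change either. If $\Gamma$ maps to a point, then the sections are unions of linear spaces. In that case $b=1$, and the theorem follows from Lemma~\ref{lem:upper}.

From now on $X$ is not a cone. Let $\Gamma^\circ\subset\Gamma\setminus X$ be a dense open set of smooth points, and put
\begin{align*}
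S&=\{(y,P)\in\PP^{n+1}\times\Gamma^\circ\mid y\neq P,\ \ |X\cap yP|=d\},\\
E&=\{(y,P,x)\in S\times X\mid x\in yP\}.
\end{align*}
Then $E\to S$ is a covering of degree $d$. Its restriction to the fiber $S_P$ of $S\to\Gamma^\circ$ has monodromy group $M(P)$. In particular, $E$ is connected. We shrink $\Gamma^\circ$ so that $S\to\Gamma^\circ$ is a fiber bundle.

For $x,x'\in X\cap yP$, write $x\sim x'$ if $x=x'$ or if the transposition $(x\,x')$ belongs to $M(P)$. This is an equivalence relation. By \eqref{eq:exact}, the group $M(P)$ is the image of the kernel of $\pi_1(S)\to\pi_1(\Gamma^\circ)$. Hence transport along any path in $S$ respects the relation, and the classes form a connected covering $\overline E\to S$. We will show that every block lies in one class. This finishes the proof: $M(P)$ then contains $(S_b)^m$, and it surjects onto $G_\Lambda$ by Lemma~\ref{lem:upper}.

\emph{Step 1: for general $y$, the covering $\overline E$ has a section over the fiber $S^y$ of $S\to\PP^{n+1}$.} Let $\Omega\subset\PP^{n+1}$ be a dense Zariski open set over which $S\to\PP^{n+1}$ is a fiber bundle. It suffices to find a section for one $y\in\Omega$. Fix $x_0\in X\setminus\Gamma$ as in Proposition~\ref{prop:simple}. We will take $y$ close to $x_0$ and select the points of $X\cap yP$ that are close to $x_0$.

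Represent $x_0$ and $y$ by nearby vectors, and $P$ by a unit vector $p$. For each $P_0\in\Gamma$, the polynomial $f(x_0+tp_0)$ has a root at $t=0$. Its multiplicity is $\mu=1$ if $P_0\notin T_{x_0}X$, and $\mu=2$ otherwise. So there are $\varepsilon>0$ and neighborhoods $O$ of $x_0$ and $N\subset\Gamma$ of $P_0$ such that $f(y+tp)$ has exactly $\mu$ roots with $|t|<\varepsilon$, and none with $|t|=\varepsilon$, for all $(y,P)\in O\times N$.

If $\mu=2$, we may choose $O$ and $N$ so that these two roots are equivalent whenever $(y,P)\in S$. To see this, recall that $P_0\in\Gamma^\circ$ and that $x_0P_0$ is a simple tangent. For a small ball $O$ and a small disc $N$, the other $d-2$ roots are simple and single-valued on $O\times N$. The two small roots are those of a Weierstrass polynomial $t^2+\alpha t+\beta$. Here $\alpha$ vanishes at $(x_0,P_0)$, and $\beta$ is $f(y)$ times a unit. The discriminant $\alpha^2-4\beta$ therefore has nonzero differential in $y$ at $(x_0,P_0)$. After shrinking, its zero set is a nonempty smooth hypersurface in $O$ for each fixed $P\in N$. The complement in $O$ is connected, and a loop around the hypersurface exchanges the two small roots and fixes all others. This transposition lies in $M(P)$.

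Cover the compact curve $\Gamma$ by finitely many of the sets $N$, and choose $y\in\Omega$ in all the corresponding sets $O$. On each $N\cap S^y$, the small roots determine one class, which varies continuously. On an overlap, one of the two nonempty sets of small roots contains the other, so the classes agree. This is the required section.

\emph{Step 2: the covering $\overline E$ descends to $\PP^{n+1}$.} Replacing $S$ by its part over $\Omega$ does not change the monodromy group of $\overline E$, which is transitive. By \eqref{eq:exact}, the monodromy group over $S^y$ is a normal subgroup. It has a fixed point by Step~1, so it is trivial. Hence, over $\Omega$, the covering $\overline E$ is the pullback of a covering $Y\to\Omega$. Let $\Delta$ be the union of those irreducible hypersurfaces in $\PP^{n+1}\setminus\Omega$ around which $Y$ has nontrivial local monodromy. Then $Y$ extends to a covering of $\PP^{n+1}\setminus\Delta$.

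\emph{Step 3: the branch divisor $\Delta$ is a cone with vertex $\Lambda$.} Let $P\in\Gamma^\circ$, and view $S_P$ as an open subset of $\PP^{n+1}$. On $\Omega\cap S_P$, the covering $Y$ agrees with $\overline E|_{S_P}$. Therefore $\Delta$ is disjoint from $S_P$, and the two coverings agree on all of $S_P$. The complement of $S_P$ is a cone with vertex $P$. Each component of $\Delta$ is a component of that complement, so it is a cone with vertex $P$ as well. This holds for all $P\in\Gamma^\circ$. Since the vertex points of a hypersurface form a linear space, they include $\Lambda$. In particular, $\Delta$ is empty if $\Lambda=\PP^{n+1}$.

\emph{Step 4: every block lies in one class.} If $\Lambda=\PP^{n+1}$, then $Y$ is trivial and connected, so there is only one class. Otherwise, fix $P\in\Gamma^\circ$ and let $X\cap\Pi$ be a general section through $\Lambda$. By Step~3, the affine space $\Pi\setminus\Lambda$ is disjoint from $\Delta$. So $Y$ is trivial over it, and $\overline E$ is trivial over $S_P\cap(\Pi\setminus\Lambda)$. The monodromy orbits of $E$ over this set correspond to the irreducible components of $X\cap\Pi$, so they are the blocks. Each of them lies in one class.
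\end{proof}

\section{From hypersurfaces to higher codimension}\label{sec:codim}

We return to a variety $X\subset\PP^r$ of any codimension. The centers that contain a fixed $(c-2)$-plane form an open subset of a $\PP^{n+1}$. A family of codimension at most $n$ that meets this space contains a curve in it, and Theorem~\ref{thm:curve} applies to that curve.

\begin{thm}\label{thm:general}
There is a closed subset $Z\subset\GG$ of codimension at least $n+1$ such that every $L\in\W(X)\setminus Z$ lies in a splitting space $\Lambda$ with $M(L)=S_b\wr G_\Lambda$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:constructible}, we can partition $\GG$ into finitely many irreducible locally closed strata on which $|M(L)|$ is constant. Let $Z$ be the closure of the union of the strata of codimension at least $n+1$. Let $L\in\W(X)\setminus Z$, with stratum $\mathcal F$ and subspace $U\subset V$.

Fix $0\neq u\in U$. The functions $v/u$ with $v\in V$ generate $\CC(X)$ over $\CC(\PP^n)$, so a general one is a primitive element. For such $v$, the space $U'=U+\CC v$ maps $X$ birationally onto a hypersurface $X'\subset\PP^{n+1}$ of degree $d$. The points of this $\PP^{n+1}$ are the hyperplanes in $U'$, and the points outside $X'$ are the hyperplanes without base points. This embeds $\PP^{n+1}\setminus X'$ in $\GG$. The embedding preserves monodromy groups, since $\CC(X)=\CC(X')$.

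The variety $\GG$ is smooth and $\codim\mathcal F\leq n$. So $\mathcal F\cap\PP^{n+1}$ has positive dimension at $L$. Choose an irreducible curve $\Gamma\subset\PP^{n+1}$ through $L$ whose general point lies in $\mathcal F$. Its span is cut out by a subspace $U_0\subsetneq U$. The same subspace defines a linear space $\Lambda\supsetneq L$ in $\PP^r$, with the same $b$ and $G_\Lambda$. By Theorem~\ref{thm:curve}, a general point of $\Gamma$ has group $S_b\wr G_\Lambda$. Hence $|M(L)|=|S_b\wr G_\Lambda|$, and the inclusion of Lemma~\ref{lem:upper} is an equality. Finally, $m\geq2$ because $M(L)\neq S_d$.
\end{proof}

Combining this with Lemma~\ref{lem:upper} gives the following consequence.

\begin{cor}
Suppose that $X$ is not a cone. The centers whose monodromy group is primitive and different from $S_d$ lie in a closed set of codimension at least $n+1$. If $d$ is prime, then $\codim\W(X)\geq n+1$.
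\end{cor}

\section{The non-uniform locus of a smooth variety}\label{sec:smooth}

In this final section $X$ is smooth. We show that splitting spaces are then too rare to contribute in codimension $n$, with one exception. A \emph{Veronese surface} is the plane embedded in $\PP^5$ or $\PP^4$ by a linear system of conics.

\begin{thm}\label{thm:smooth}
If $X$ is a Veronese surface, then $\codim\W(X)=2$. For every other smooth $X$, we have $\codim\W(X)\geq n+1$.
\end{thm}

\begin{cor}\label{cor:genproj}
Let $X'\subset\PP^{n+1}$ be a general projection of a smooth variety $X$. Then $\W(X')$ is finite, unless $X$ is a Veronese surface.
\end{cor}

\begin{proof}
Consider the pairs $U\subset U'$ with $U\in\W(X)$ and $\dim U'=n+2$. They form a set of dimension $\dim\W(X)+c-1$. If $\W(X')$ is infinite for general $U'$, then this dimension is at least $(n+2)(c-1)+1$. That means $\codim\W(X)\leq n$.
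\end{proof}

The proof of Theorem~\ref{thm:smooth} rests on two lemmas. For $x\in X$, let $V_x\subset V$ be the $c$-dimensional space of forms that vanish on $T_xX$. We say that these forms are \emph{tangent at $x$}.

We need the following theorem of Zak \cite[Chapter~I, Theorem~1.4]{Zak}. Let $B\subset F$ be irreducible projective varieties. Let $J(B,F)$ be their join. Let $T'(B,F)$ be the union of the limits of lines $xx'$, where $x\in B$ and $x'\in F$ tend to the same point. Then
\begin{equation}\label{eq:zak}
T'(B,F)=J(B,F)\qquad\text{or}\qquad\dim J(B,F)=\dim B+\dim F+1 .
\end{equation}

\begin{lemma}\label{lem:tangency}
Let $\Lambda$ be maximal among the splitting spaces that contain a center $L$, and let $U_0\subsetneq U$ be the corresponding subspaces of $V$.
\begin{enumerate}
\item We have $U_0\subseteq V_x$ for every $x\in X\cap\Lambda$.
\item There is a basis $h_0,\ldots,h_k$ of $U_0$ such that each $h_i$ is tangent at $2\lambda+1$ points of $X$ whose span meets $L$ in dimension at least $\lambda-1$.
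\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=Y_\Lambda$. Since $X$ is normal, $\pi_\Lambda$ lifts to a morphism $g\colon X\setminus\Lambda\to Y$. We first show that
\begin{equation}\label{eq:allfibers}
X\cap\Lambda\subseteq\overline{g^{-1}(\eta)}\qquad\text{for every }\eta\in Y .
\end{equation}
Let $x\in X\cap\Lambda$. Choose affine coordinates $(a,z)\in\CC^{\lambda-1}\times\CC^{k+1}$ on $\PP^n$, centered at $\pi_L(x)$, such that $\rho(a,z)=[z]$. Let $O'=\{\|a\|<\varepsilon,\ \|z\|<\varepsilon\}$, and let $O$ be the connected component of $\pi_L^{-1}(O')$ that contains $x$. The fiber product $Y\times_{\PP^k}(O'\setminus\{z=0\})$ is smooth over $Y$ with connected fibers. It is therefore a connected normal complex space of dimension $n$. The map from $O\setminus\Lambda$ to this space is finite, and hence surjective. So $O$ meets $g^{-1}(\eta)$. As $\varepsilon\to0$, the sets $O$ shrink to $x$, which proves \eqref{eq:allfibers}.

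Since $m\geq2$ and $\PP^k$ is simply connected, the branch locus of $Y\to\PP^k$ is a nonempty hypersurface $\Delta$, by purity. Let $\delta$ be a general point of a component of $\Delta$, and let $h_\delta\in U_0$ define the tangent hyperplane of $\Delta$ at $\delta$. Above $\delta$ there is a smooth point $\eta\in Y$ at which the differential of $Y\to\PP^k$ has image tangent to $\Delta$. So $h_\delta$ is tangent to $X$ at all points of $\overline{g^{-1}(\eta)}$. By \eqref{eq:allfibers}, these include all points of $X\cap\Lambda$.

We claim that the forms $h_\delta$ span $U_0$. Suppose that they span $U_1\subsetneq U_0$, and let $A\subset\PP^k$ be the zero set of $U_1$. By Lemma~\ref{lem:cone}, $\Delta$ is a cone with vertex $A$. A general fiber of the projection of $\PP^k$ from $A$ is then an affine space disjoint from $\Delta$, so its preimage in $Y$ has $m$ components. Thus $U_1$ defines a splitting space larger than $\Lambda$, a contradiction. This proves the claim, and with it (i).

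For (ii), choose the basis among the forms $h_\delta$. For one of them, let $F$ be a component of $\overline{g^{-1}(\eta)}$. It is a component of a section through $\Lambda$, so $\dim F=\lambda$ and $F\not\subset\Lambda$. Let $B$ be a component of $F\cap\Lambda$. It has dimension $\lambda-1$. Since $X$ is smooth, each line in $T'(B,F)$ lies in $T_xX$ for some $x\in B$. By (i) we get $T'(B,F)\subseteq\Lambda$, whereas $J(B,F)$ contains $F$. Now \eqref{eq:zak} gives $\dim J(B,F)=2\lambda$. So $F$ contains $2\lambda+1$ linearly independent points. Projection from $L$ maps their span into the $\lambda$-plane $\pi_L(F)$. Hence that span meets $L$ in dimension at least $\lambda-1$.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $k,\lambda\geq1$ with $k+\lambda=n$. The centers that lie in a maximal splitting space of codimension $k+1$ are contained in a closed subset of $\GG$ of codimension at least $(k+1)\max(k,\lambda)$.
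\end{lemma}

\begin{proof}
Consider the variety
\begin{equation}\label{eq:triples}
\mathcal T_k=\{(x,U_0,U)\mid x\in X,\ U\in\GG,\ U_0\subseteq U\cap V_x,\ \dim U_0=k+1\}.
\end{equation}
It is open in a tower of Grassmann bundles over $X$. If it is nonempty, then it is irreducible of dimension
\[
n+(k+1)(c-k-1)+\lambda c=\dim\GG+n-(k+1)^2 .
\]
By Lemma~\ref{lem:tangency}(i), its fiber over each of our centers has dimension at least $\lambda-1$. These centers therefore lie in codimension at least $(k+1)^2-n+\lambda-1=k(k+1)$.

For the other bound, consider the tuples $(U,h_i,x_{ij})$ with the following properties. The forms $h_0,\ldots,h_k\in U$ are linearly independent, each $h_i$ is tangent at $x_{i0},\ldots,x_{i,2\lambda}\in X$, and the span of these points meets $L$ in a linear space $L_i$ of dimension at least $\lambda-1$. The tuples form a constructible set, and by Lemma~\ref{lem:tangency}(ii) its image in $\GG$ contains our centers.

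Take a holomorphic arc of such tuples, and denote derivatives by a dot. The velocity of $U$ is a linear map $\varphi\colon U\to V/U$ with $\varphi(h_i)=\dot h_i \bmod U$. Here $V/U$ is the space of linear forms on $L$. We have $h_i(x_{ij})=0$ along the arc, and $h_i(\dot x_{ij})=0$ by tangency. It follows that $\dot h_i(x_{ij})=0$. Thus $\varphi(h_i)$ vanishes on $L_i$, which is at least $\lambda$ linear conditions for each $i$. As the $h_i$ are independent, $\varphi$ lies in a subspace of codimension at least $(k+1)\lambda$. By generic smoothness, applied to the smooth strata of the set of tuples, the image in $\GG$ has at least this codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that $\overline{\W(X)}$ has a component $\mathcal F$ of codimension at most $n$. By Theorem~\ref{thm:general}, a general center in $\mathcal F$ lies in a splitting space, and hence in a maximal one. Lemma~\ref{lem:count} gives integers $k,\lambda\geq1$ with
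\[
(k+1)\max(k,\lambda)\leq\codim\mathcal F\leq n=k+\lambda .
\]
The left side is at least $2\max(k,\lambda)$, and the right side is at most $2\max(k,\lambda)$. Equality forces $k=\lambda=1$. So $X$ is a surface and $\codim\mathcal F=2$.

The irreducible variety $\mathcal T_1$ from \eqref{eq:triples} now has the same dimension as $\mathcal F$. The triples in which $U_0$ defines a splitting space form a constructible subset. It dominates $\mathcal F$ by Lemma~\ref{lem:tangency}(i), so it is dense in $\mathcal T_1$. Hence, for general $x\in X$, a general form $h\in V_x$ is a general member of a pencil $U_0\subseteq V_x$ that defines a splitting space. The curve cut out by $h$ then has $m\geq2$ algebraically equivalent components. By \eqref{eq:allfibers}, all of them pass through $x$.

The dual variety of a smooth nonlinear surface is a hypersurface, and the only singularity of a general tangent hyperplane section is an ordinary node; see \cite{Tev}. So our curve has two components $F_1,F_2$, and $F_1^2=F_1\cdot F_2=1$. The degree of $F_1$ is $F_1\cdot(F_1+F_2)=2$. Thus $F_1$ is a smooth rational curve of self-intersection one. Such a curve is the pullback of a line under a birational morphism $X\to\PP^2$ \cite[Proposition~V.4.3]{BHPV}. Since $2F_1$ is numerically the hyperplane class, no curve is contracted. Hence $X\cong\PP^2$, and the hyperplane sections are conics.

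Conversely, let $X$ be a Veronese surface. Then $V_x$ consists of the conics in $V$ that are pairs of lines through $x$. In suitable coordinates $(s:t:w)$ on $\PP^2$, the space $V$ consists of all quadrics or of all harmonic quadrics. In both cases, $V_x$ contains $s^2-t^2$ and $st$ for $x=(0:0:1)$. These two forms lie in a base point free $U$, so $\mathcal T_1$ is nonempty. For each triple in $\mathcal T_1$, the pencil $U_0$ defines a splitting space, and $U\in\W(X)$ by Lemma~\ref{lem:upper}.

The map $\mathcal T_1\to\GG$ has finite fibers. Indeed, $x$ is one of the finitely many points where the differential of the finite map $\pi_L$ vanishes, and $U_0=U\cap V_x$. Therefore $\codim\W(X)\leq2$, and equality holds by the first paragraph.
\end{proof}

\end{document}
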